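\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Venetian blinds without transversality]{Venetian blinds without transversality and graph-null sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the graph of every monotone function is graph-null, answering a question of Laczkovich and M\'ath\'e. More generally, a plane set of $\sigma$-finite length is graph-null exactly when it meets every vertical line in length zero. The proof rests on a packing theorem with no smoothness hypothesis: the members of a compact family of null sets in $\R^n$ can be translated into a single null set whenever the multiplicity function of the family is integrable. We also answer the questions of Laczkovich and M\'ath\'e about unions, in the negative.
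\end{abstract}
\maketitle

\section{Introduction}

A family of curves that fills a region can often be packed into a set of measure zero by translating each curve separately. Besicovitch \cite{Be} did this for segments in all directions, and Besicovitch and Rado \cite{BR} and Kinney \cite{Ki} did it for circles of all radii. Sawyer \cite{Sa} treated every continuously differentiable one-parameter family of plane curves, and Wisewell \cite{Wi} extended his theorem to smooth families of surfaces in $\R^n$. Both general theorems work by linearizing the family in its parameter.

Laczkovich and M\'ath\'e \cite{LM} recently studied a version of the problem in which no smoothness is given. They call $A\subset\R^2$ \emph{graph-null} if there is a function $g:[0,1]\to\R$ such that $A+\gr g$ has area zero. In other words, the horizontal translates $A+(t,0)$, $0\le t\le1$, can be moved vertically into a null set. They say that $A$ has the \emph{translational Kakeya property} $(K^t)$ if it can be brought to any translated position by finitely many vertical and horizontal translations, with the horizontal ones sweeping arbitrarily small area. This holds if and only if step functions $g$ can make the area of $A+\gr g$ arbitrarily small. For compact sets the two properties coincide \cite[Theorem 1.4]{LM}.

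They proved that the graph of an absolutely continuous function is graph-null, and so is the graph of a typical increasing continuous function. They also constructed a continuous function whose graph is not graph-null. They left open the following question: \emph{Is the graph of every monotonic and continuous function graph-null?}

This is a problem about prescribed non-linear projections. If $f$ is strictly increasing, then the section of $\gr f+E$ at height $\alpha$ is the image of $E$ under
\[
\phi_\alpha(x_1,x_2)=x_1+f^{-1}(\alpha-x_2).
\]
So we need a set $E$ that projects onto $[0,1]$ under $x\mapsto x_1$ and has a null image under almost every $\phi_\alpha$. Chang, Fraser, McDonald, Meyer, and Taylor \cite{CFMMT}, extending work of Davies \cite{Da} and Falconer \cite{Fa}, solve such problems by \emph{iterated Venetian blinds}. They replace each segment by many short slats lying very close to it, in a way that keeps certain projections and controls the total length. They then repeat this until the other projections are small. Their step rotates the slats, and it needs a definite angle between the fibers of the maps to be kept and those of the maps to be shrunk. If $f$ is singular, then $(f^{-1})'=0$ almost everywhere, and this angle is zero.

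In this paper we run an iteration with a step that needs no angle. We cut a segment into slats and lift a random half of them by a height that is small, but is fixed before the length of the slats is chosen. The number of times a point is covered then behaves like a critical branching process, which dies out. This answers the question above, and it also removes differentiability from the classical packing theorems.

\subsection{Definitions and main theorems}

By \textbf{length} we mean one-dimensional Hausdorff outer measure $\cH^1$.

\begin{thm}[Graph-null sets of $\sigma$-finite length]\label{thm:graphnull}
Let $A\subset\R^2$ have $\sigma$-finite length. Then $A$ is graph-null if and only if it meets every vertical line in a set of length zero. In particular, the graph of every monotone function, and of every function of bounded variation, is graph-null.
\end{thm}

We deduce this from a statement about general families. Throughout, $P$ is a compact metric space of parameters, and $V\ne\{0\}$ is a linear subspace of $\R^n$ containing the permitted translations.

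\begin{dfn}\label{dfn:admissible}
A family $\cA=\{A_t\}_{t\in P}$ of subsets of $\R^n$ is \textbf{admissible} if:
\begin{enumerate}
\item\label{c:compact} the set $\{(t,z):z\in A_t\}$ is compact;
\item\label{c:mass} $\|\cA\|:=\int_{\R^n}\#\{t:z\in A_t\}\,dz$ is finite;
\item\label{c:null} for all $t\in P$ and $z\in\R^n$, the set $\{h\in V:z+h\in A_t\}$ has measure zero in $V$.
\end{enumerate}
\end{dfn}

\begin{thm}[Packing theorem]\label{thm:packing}
Let $\cA^k=\{A^k_t\}_{t\in P}$, $k=1,2,\dots$, be admissible families. Then there is a Borel function $g:P\to V$ such that
\[
\bigcup_k\bigcup_{t\in P}\bigl(A^k_t+g(t)\bigr)
\]
has measure zero. If $P=[0,1]$, we can also arrange that for every sufficiently small $r>0$, the graph of $g$ is covered by at most $4/r$ balls of radius $3r$.
\end{thm}

\begin{rmk}
When $V=\R^n$, condition \eqref{c:null} says only that each $A_t$ is null, which is clearly necessary. Condition \eqref{c:mass} cannot be omitted, by the continuous example in \cite{LM}. We do not characterize the graph-null sets of non-$\sigma$-finite length.
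\end{rmk}

Laczkovich and M\'ath\'e also asked whether three classes of sets are ideals \cite[Remarks 1.7]{LM}: the graph-null sets, the sets for which $A+\gr g$ can be given arbitrarily small area, and the sets with property $(K^t)$. None of them is.

\begin{thm}[Unions]\label{thm:unions}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There are bounded graph-null Borel sets $A,B$ such that $(A\cup B)+\gr g$ has outer area at least $1$ for every $g:[0,1]\to\R$.
\item There are closed sets $A,B$ with property $(K^t)$ such that $A\cup B$ does not have property $(K^t)$.
\end{enumerate}
\end{thm}

In neither part can both sets be compact, by \cite[Theorem 1.4]{LM}.

\subsection{Notation and conventions}

We write $|E|$ for Lebesgue outer measure, $\#E$ for cardinality, and $1_E$ for the indicator function of $E$. We set $0^0=1$. Projections of Borel sets are analytic, hence Lebesgue measurable, and we use this without further comment.

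\subsection{Earlier ideas used}

The scheme of Sections \ref{sec:blinds} and \ref{sec:limit} resembles that of \cite{CFMMT}: an iterated blinds theorem with error $\e$, and then a passage to error zero. Lemma \ref{lem:stable} is a form of the small neighborhood lemma of Chang and Cs\"ornyei \cite{CC}. Critical branching was used to bound random Kakeya-type sets by Peres and Solomyak \cite{PS}, Bateman and Katz \cite{BK}, and Caruso \cite{Ca}. In those works the displacement of a piece is tied to its size, while here the two are chosen separately. The category argument in Section \ref{sec:unionsa} is borrowed from the theory of null-additive sets; see \cite{Sh}.

\section{Preliminary lemmas}

In Sections 2--4 we fix admissible families $\cA^1,\cA^2,\dots$, and $\cA=\{A_t\}$ denotes any one of them. For a Borel set $S\subset P$, put
\[
N_S(z)=\#\{t\in S:z\in A_t\},\qquad \mu_\cA(S)=\int N_S(z)\,dz.
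\]
The set $\{N_S\ge j\}$ is the projection of a Borel subset of $P^j\times\R^n$, so $N_S$ is measurable. Thus $\mu_\cA$ is a Borel measure of total mass $\|\cA\|$. It has no atoms, since $|A_t|=0$ by condition \eqref{c:null} and Fubini's theorem.

\begin{lem}[Fine partitions]\label{lem:algebra}
There is an algebra $\cR$ of Borel subsets of $P$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\mu_{\cA^k}(\partial S)=0$ for all $S\in\cR$ and all $k$;
\item $P$ has finite partitions into members of $\cR$ of arbitrarily small diameter.
\end{enumerate}
\end{lem}

\begin{proof}
If $P=[0,1]$, take the finite unions of intervals. Otherwise, take all Borel sets satisfying (a). They form an algebra. The spheres about a given point are disjoint, so the balls about that point belong to $\cR$ for all but countably many radii. Now (b) follows from compactness.
\end{proof}

We always use the algebra chosen in this proof.

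\begin{dfn}
A \textbf{blind} is a function $g:P\to V$ that takes finitely many values and whose level sets belong to $\cR$.
\end{dfn}

When $P=[0,1]$ and $V$ is a line, a blind is a step function, and its graph consists of horizontal slats of total length $1$. For any function $g:P\to V$, put
\[
U_\cA(g)=\bigcup_{t\in P}\bigl(A_t+g(t)\bigr),\qquad M_g(z)=\#\{t:z\in A_t+g(t)\}.
\]
If $g$ is a blind with values $c_j$ and level sets $S_j$, then $M_g(z)=\sum_jN_{S_j}(z-c_j)$. Hence
\begin{equation}\label{eq:mass}
\int M_g(z)\,dz=\|\cA\|.
\end{equation}

The next lemma says that an estimate for one blind is inherited by all later ones, provided they stay close to it.

\begin{lem}[Stability]\label{lem:stable}
Let $g$ be a blind with $|U_\cA(g)|<\e$. There is $\de>0$ such that $|U_\cA(g')|<\e$ for every function $g':P\to V$ with $\sup|g'-g|\le\de$.
\end{lem}

\begin{proof}
With $c_j$ and $S_j$ as above, the set
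\[
C=\bigcup_j\bigcup_{t\in\overline{S_j}}(A_t+c_j)
\]
is compact and contains $U_\cA(g)$. Moreover, $|C\setminus U_\cA(g)|\le\sum_j\mu_\cA(\partial S_j)=0$. So for small $\de$ the closed $\de$-neighborhood of $C$ has measure less than $\e$. This neighborhood contains $U_\cA(g')$.
\end{proof}

\section{The Venetian blinds construction}\label{sec:blinds}

This section establishes an approximate form of Theorem \ref{thm:packing}.

\begin{thm}[Iterated blinds without transversality]\label{thm:blinds}
Let $g_0$ be a blind and let $\e>0$. There are $m\ge1$ and blinds
\[
g_{i+1}=g_i+h_i1_{S_i}\qquad(0\le i<m),
\]
with $h_i\in V\setminus\{0\}$ and $S_i\in\cR$, such that $|U_\cA(g_m)|<\e$. At each step, $|h_i|$ may be required to be smaller than any positive number depending on the earlier choices.
\end{thm}

One step may reduce $|U_\cA(g)|$ very little, because a point that is covered many times is likely to stay covered. We therefore follow the quantities
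\[
J(g,u)=\int\Bigl(1-(1-u)^{M_g(z)}\Bigr)\,dz,\qquad 0\le u\le1.
\]
For a blind $g$, the definition, Bernoulli's inequality and \eqref{eq:mass} give
\begin{equation}\label{eq:J}
J(g,1)=|U_\cA(g)|,\qquad J(g,u)\le u\|\cA\|.
\end{equation}

\subsection{The iterative step}

\begin{lem}[Iterative step]\label{lem:step}
Let $g$ be a blind, let $u\in[0,1]$, and let $\de,\eta>0$. There are $h\in V$ with $0<|h|<\de$ and $S\in\cR$ such that
\[
J(g+h1_S,\,u)<J\bigl(g,\,u-\tfrac14u^2\bigr)+\eta.
\]
\end{lem}

\begin{proof}
Write $G(z)=\{t:z\in A_t+g(t)\}$ and $M(z)=\#G(z)$. By \eqref{eq:mass}, $M\in L^1$, so $G(z)$ is finite for almost every $z$.

\textbf{Choice of $h$.} The set
\[
B=\{(z,h)\in\R^n\times V:G(z)\cap G(z-h)\ne\varnothing\}
\]
is the projection of a Borel set. Its section at $z$ is
\[
\bigcup_{t\in G(z)}\{h\in V:z-g(t)-h\in A_t\},
\]
which is null whenever $G(z)$ is finite, by condition \eqref{c:null}. By Fubini's theorem, almost every $h\in V$ satisfies
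\begin{equation}\label{eq:disjoint}
G(z)\cap G(z-h)=\varnothing\quad\text{for almost every }z.
\end{equation}
Translation is continuous in $L^1$, so we can fix such an $h$ with $0<|h|<\de$ and $\|M(\cdot-h)-M\|_1<\eta$.

Put $a=1-u/2$. Then $a^2=1-(u-\frac14u^2)$, and $|a^p-a^q|\le|p-q|$ for all integers $p,q\ge0$. Therefore
\begin{equation}\label{eq:close}
\int\Bigl(1-a^{M(z)+M(z-h)}\Bigr)\,dz<\int\Bigl(1-a^{2M(z)}\Bigr)\,dz+\eta=J\bigl(g,u-\tfrac14u^2\bigr)+\eta.
\end{equation}

\textbf{Choice of $S$.} For each $j$, partition $P$ into finitely many cells from $\cR$ of diameter less than $1/j$. Select each cell independently with probability $1/2$. Let $S^{(j)}$ be the union of the selected cells, and let $g^{(j)}=g+h1_{S^{(j)}}$. Then
\begin{equation}\label{eq:count}
M_{g^{(j)}}(z)=\#\bigl(G(z)\setminus S^{(j)}\bigr)+\#\bigl(G(z-h)\cap S^{(j)}\bigr).
\end{equation}

Fix $z$ such that $G(z)$ and $G(z-h)$ are finite and disjoint. By \eqref{eq:disjoint}, almost every $z$ qualifies. For all large $j$, the points of these two sets lie in pairwise different cells. Then \eqref{eq:count} is a sum of $M(z)+M(z-h)$ independent variables, each equal to $0$ or $1$ with probability $1/2$. Hence, for all large $j$,
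\[
\mathbb{E}\Bigl(1-(1-u)^{M_{g^{(j)}}(z)}\Bigr)=1-a^{M(z)+M(z-h)}.
\]
For every $j$, the left side lies between $0$ and the integrable function $M(z)+M(z-h)$. By dominated convergence, $\mathbb{E}J(g^{(j)},u)$ tends to the left side of \eqref{eq:close}. So for large $j$, some outcome $S=S^{(j)}$ has the required property.
\end{proof}

\subsection{Proof of the iterated blinds theorem}

\begin{proof}[Proof of Theorem \ref{thm:blinds}]
Let $u_0=1$ and $u_{i+1}=u_i-\frac14u_i^2$. Then $0<u_i\le1$ and
\[
\frac1{u_{i+1}}=\frac1{u_i}+\frac1{4-u_i}\ge\frac1{u_i}+\frac14,
\]
so $u_m\le4/(m+4)$. Choose $m\ge1$ with $u_m\|\cA\|<\e/2$.

For $i=0,\dots,m-1$ in turn, apply Lemma \ref{lem:step} to $g_i$ with $u=u_{m-i-1}$, with $\eta=\e/(2m)$, and with $\de$ as small as required. The resulting blind $g_{i+1}$ satisfies
\[
J(g_{i+1},u_{m-i-1})<J(g_i,u_{m-i})+\frac{\e}{2m}.
\]
Adding these inequalities and using \eqref{eq:J}, we obtain
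\[
|U_\cA(g_m)|=J(g_m,u_0)<J(g_0,u_m)+\frac\e2<\e.\qedhere
\]
\end{proof}

\section{The limiting argument}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:packing}]
Let $k_1,k_2,\dots$ be a sequence in which every positive integer occurs infinitely often. Starting from $g_0=0$, we build an infinite sequence of blinds $g_{i+1}=g_i+h_i1_{S_i}$ in stages. At stage $j$, we apply Theorem \ref{thm:blinds} to the last blind constructed, with the family $\cA^{k_j}$ and $\e=1/j$. The stage ends with a blind $g_{i(j)}$. Let $\de_j$ be the number that Lemma \ref{lem:stable} gives for this blind, this family and this $\e$. We impose three conditions on the steps:
\begin{enumerate}[label=(\Alph*)]
\item $|h_{i+1}|\le|h_i|/2$ for all $i$;
\item $|h_{i(j)}|\le\de_j/2$ for all $j$;
\item if $P=[0,1]$, then $|h_i|\le1/n_i$, where $[0,1]$ is partitioned into $n_i$ intervals on each of which $g_i$ is constant.
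\end{enumerate}
Each is a bound in terms of earlier choices, as Theorem \ref{thm:blinds} permits.

By (A), the blinds converge uniformly to a Borel function $g$, and $\sup|g-g_i|\le2|h_i|$. By (B), $|U_{\cA^{k_j}}(g)|<1/j$ for all $j$. Thus $|U_{\cA^k}(g)|=0$ for every $k$.

Now let $P=[0,1]$ and $0<r\le|h_0|$. Choose $i$ with $|h_{i+1}|<r\le|h_i|$. By (C), we can cut $[0,1]$ into at most $n_i+1/r\le2/r$ intervals of length at most $r$ on which $g_i$ is constant. On each of them $g_{i+1}$ takes at most two values, and $|g-g_{i+1}|<2r$. So the graph of $g$ over each interval lies in two balls of radius $3r$.
\end{proof}

\section{Geometric applications}

\subsection{Graph-null sets}

Take $P=[0,1]$ and $V=\{0\}\times\R$, which we identify with $\R$. For a compact set $C\subset\R^2$, let $\cA_C=\{C+(t,0)\}_{t\in[0,1]}$. This family satisfies condition \eqref{c:compact}, and
\begin{equation}\label{eq:AC}
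U_{\cA_C}(g)=C+\gr g,\qquad \|\cA_C\|=\int\#\{x:(x,y)\in C\}\,dy\le\cH^1(C).
\end{equation}
The last inequality is Eilenberg's inequality for the projection onto the $y$-axis \cite[2.10.25]{Fe}. Condition \eqref{c:null} says that $C$ meets every vertical line in length zero.

\begin{proof}[Proof of Theorem \ref{thm:graphnull}]
Suppose $A$ meets the line $x=x_0$ in length at least $c>0$. For any $g$, every vertical section of $A+\gr g$ over $[x_0,x_0+1]$ has length at least $c$. Applying Fubini's theorem to Borel supersets gives $|A+\gr g|\ge c$.

Conversely, suppose all vertical sections of $A$ are null. Cover $A$ by countably many Borel sets of finite length. Each of them meets only countably many vertical lines in positive length. On those lines, replace its section by a Borel null set containing the section of $A$. By inner regularity, we then have
\[
A\subset Z\cup\bigcup_kC_k,
\]
where $\cH^1(Z)=0$ and each $C_k$ is a compact set of finite length with null vertical sections. By \eqref{eq:AC}, the families $\cA_{C_k}$ are admissible. Theorem \ref{thm:packing} gives a function $g$ with $|C_k+\gr g|=0$ for every $k$.

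Given $\e>0$, cover $Z$ by disks $D_i$ with small radii $r_i$ such that $\sum r_i<\e$. By the last part of Theorem \ref{thm:packing}, the set $D_i+\gr g$ is covered by at most $4/r_i$ disks of radius $4r_i$. Hence $|Z+\gr g|\le64\pi\e$. Since $\e$ is arbitrary, $|A+\gr g|=0$.

Finally, let $f$ have bounded variation on $[a,b]$, and put $s(x)=x+\operatorname{Var}(f;[a,x])$. The map $s(x)\mapsto(x,f(x))$ is $1$-Lipschitz on a bounded subset of $\R$, so $\gr f$ has finite length. The graph of a monotone function on any interval is a countable union of such graphs. A graph meets each vertical line at most once, so the last assertion follows.
\end{proof}

Sawyer's construction gives a single $g$ that works for the graphs of all $C^1$ functions; see \cite{Sa,LM}. For monotone functions, no measurable $g$ is universal.

\begin{prop}
For every measurable $g:[0,1]\to\R$ there is a continuous increasing function $f$ on a compact interval with $|\gr f+\gr g|>0$.
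\end{prop}

\begin{proof}
Let $Y$ be a Cantor set of positive measure, obtained by removing middle intervals of length $\gamma_k$ at step $k$. Each $y\in Y$ has a binary address $(e_k(y))$. If the addresses of $y$ and $y'$ first differ at place $k$, then $|y-y'|\ge\gamma_k$.

By Lusin's theorem, $g$ is uniformly continuous on a compact set $X$ with $|X|>0$. Choose $d_k>0$ with $d_{k+1}\le d_k/4$ such that $|g(x)-g(x')|<\gamma_k$ whenever $x,x'\in X$ and $|x-x'|\le4d_k$. The function $\psi(y)=\sum e_k(y)d_k$ is continuous and strictly increasing on $Y$. Let $f$ be its inverse, extended linearly across the gaps of $\psi(Y)$.

Fix $\alpha$, and let $x,x'\in X_\alpha:=\{x\in X:\alpha-g(x)\in Y\}$. If the addresses of $\alpha-g(x)$ and $\alpha-g(x')$ first differ at place $k$, then $|x-x'|>4d_k$, while the corresponding values of $\psi$ differ by at most $2d_k$. So the map $x\mapsto x+\psi(\alpha-g(x))$ on $X_\alpha$ has a $2$-Lipschitz inverse. Its image lies in the section of $\gr f+\gr g$ at height $\alpha$. Therefore
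\[
|\gr f+\gr g|\ge\frac12\int|X_\alpha|\,d\alpha=\frac12|X||Y|>0.\qedhere
\]
\end{proof}

\subsection{Packing rough families}

\begin{ex}[Sawyer's theorem with bounded variation]
Let $F$ be continuous on $[0,1]^2$, and suppose $\int_0^1\operatorname{Var}F(\cdot,x)\,dx<\infty$. Put $A_t=\gr F(t,\cdot)$. By Banach's indicatrix formula, this integral equals $\|\cA\|$. So some null set contains a vertical translate of every $A_t$.
\end{ex}

\begin{ex}[Lipschitz families of surfaces]
Let $0<d<n$, let $F:[0,1]^{n-d}\times[0,1]^d\to\R^n$ be Lipschitz, and put $A_t=F(\{t\}\times[0,1]^d)$. Each $A_t$ is null, and the area formula gives $\|\cA\|\le\int|\det DF|<\infty$. So some null set contains a translate of every $A_t$; compare \cite{Wi}.
\end{ex}

\begin{ex}[Fibers of continuous maps]
Let $\Omega\subset\R^n$ be compact, and let $\tau:\Omega\to P$ be any continuous map whose fibers are null. The fibers form an admissible family with $V=\R^n$ and $\|\cA\|=|\Omega|$, so they can all be translated into one null set.

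For instance, let $\Gamma\subset\R^n\setminus\{0\}$ be compact and meet each ray from the origin at most once. The sets $t\Gamma$, $1\le t\le2$, are the fibers of such a map. Taking a countable union of dilates, we obtain a null set containing a translate of $t\Gamma$ for every $t>0$. When $\Gamma$ is a circle about the origin, this is the theorem of \cite{BR,Ki}.
\end{ex}

\subsection{Unions of graph-null sets}\label{sec:unionsa}

We use Singer's theorem \cite{Si} in the following form. Let $q$ be a prime power and $v=(q^6-1)/(q-1)$. Then there is a set $D\subset\Z/v\Z$ with $(q^5-1)/(q-1)$ elements such that $\#(D\cap(D+j))=(q^4-1)/(q-1)$ for all $j\ne0$.

The density $p=\#D/v$ lies in $[1/(2q),1/q]$. Since $(q^4-1)(q^6-1)\le(q^5-1)^2$, the indicators of distinct translates of $D$ are non-positively correlated. A sum of $L$ of them thus has mean $Lp$ and variance at most $Lp$. By Chebyshev's inequality, any $q^2$ distinct translates cover all but a proportion $2/q$ of the group.

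Take $q=2^k$, and call the intervals $[j/v,(j+1)/v)$ in $\T=\R/\Z$ the \textbf{$k$-cells}. Define
\[
W_k=\bigcup_{j\in D}\Bigl(\frac{j-1}v,\frac{j+1}v\Bigr),\qquad W=\bigcap_m\bigcup_{k\ge m}W_k.
\]
Then $|W_k|\le2^{1-k}$, so $W$ is null. By the previous paragraph,
\begin{equation}\label{eq:expand}
|\T\setminus(X+W_k)|\le2^{1-k}\quad\text{if $X\subset\T$ meets at least $4^k$ of the $k$-cells.}
\end{equation}

\begin{lem}\label{lem:thin}
If $X\subset\T$ and $|X+W|<1$, then $X$ is a countable union of sets, each of which meets fewer than $4^k$ of the $k$-cells for all large $k$.
\end{lem}

\begin{proof}
Choose a compact set $Z\subset\T\setminus(X+W)$ of positive measure. Passing to the support of Lebesgue measure on $Z$, we may assume that its nonempty relatively open subsets have positive measure.

For $x\in X$, the closed sets $Z\setminus\bigcup_{k\ge m}(x+W_k)$, $m\ge1$, cover $Z$. By Baire's theorem, one of them contains a nonempty set $Z\cap I$, where $I$ is an open interval with rational endpoints. Group the points $x$ according to the pair $(m,I)$. If $X'$ is one group, then $X'+W_k$ misses $Z\cap I$ for all $k\ge m$. Since $|Z\cap I|>0$, the claim follows from \eqref{eq:expand}.
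\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unions}(a)]
View $W$ as a subset of $[0,1)$. Let $A=[-1,1]\times W$, and let $B$ be its image under the shear $(x,y)\mapsto(x,x+y)$. The functions $g(x)=0$ and $g(x)=x$ show that $A$ and $B$ are graph-null.

Suppose $|(A\cup B)+\gr g|<1$ for some $g$. Let $X_1$ and $X_2$ be the ranges of $g(x)$ and $g(x)-x$, reduced modulo $1$. Since $A+\gr g$ contains $[0,1]\times(W+g([0,1]))$, we have $|X_1+W|<1$ in $\T$. Undoing the shear gives $|X_2+W|<1$ in the same way.

By Lemma \ref{lem:thin}, $X_1-X_2$ is a countable union of sets, each covered for all large $k$ by $16^k$ intervals of length $2\cdot32^{-k}$. So $X_1-X_2$ is null. But it contains $g(x)-(g(x)-x)=x$ for every $x\in[0,1)$, a contradiction.
\end{proof}

\subsection{Unions of sets with the translational Kakeya property}

Here a \textbf{density} is a continuous, compactly supported probability density on $\R^2$. For a Borel set $X\subset[0,1]$, let $\lambda_X$ be length measure on $X\times\{0\}$. For a finite signed measure $\sigma$, put
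\[
\|\sigma\|_*=\sup_X\|\sigma*\lambda_X\|,
\]
where the norm on the right is total variation. This seminorm is translation invariant and is at most the total variation of $\sigma$. It does not increase under convolution with a density.

\begin{lem}\label{lem:replace}
Let $\rho_1,\dots,\rho_l$ be densities and let $\de>0$. There are densities $\rho_k'$ and a step function $g$ such that
\[
\supp\rho_k'\subset\supp\rho_k,\qquad\|\rho'_k-\rho_k\|_*<\de,\qquad\Bigl|\Bigl(\bigcup_{k\le l}\supp\rho_k'\Bigr)+\gr g\Bigr|<\de.
\]
\end{lem}

\begin{proof}
First consider the uniform probability measure $\nu_0$ on a closed rectangle $I\times I'$. Regard $I'$ as a probability space, and let $\psi_1,\dots,\psi_N:I'\to I$ be independent, uniformly distributed Borel functions. Let $\nu$ be the average of the laws of the maps $y\mapsto(\psi_i(y),y)$. Then $(\nu-\nu_0)*\lambda_X$ is the function
\[
\frac{1_{I'}(y)}{|I'|}\Bigl(\frac1N\sum_{i=1}^N1_X(x-\psi_i(y))-\mathbb{E}\,1_X(x-\psi_1)\Bigr).
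\]
For each $x$, its $L^1$ norm in $y$ is at most $N^{-1/2}$, by independence. It vanishes unless $x\in I+[0,1]$. Hence $\|\nu-\nu_0\|_*\le(|I|+1)N^{-1/2}$. The measure $\nu$ is carried by a Borel set with null vertical sections and with at most $N$ points on each horizontal line. By inner regularity, we can make this set compact at the cost of a small change in total variation.

Now approximate each $\rho_k$ in $L^1$ by a convex combination of uniform measures on closed rectangles inside $\{\rho_k>0\}$, and treat each rectangle as above. We obtain probability measures $\nu_k$ on compact sets $C_k\subset\{\rho_k>0\}$ with $\|\nu_k-\rho_k\|_*<\de/2$. For $C=\bigcup C_k$, the family $\cA_C$ is admissible, by the formula for $\|\cA_C\|$ in \eqref{eq:AC}.

Theorem \ref{thm:blinds} gives a step function $g$ with $|C+\gr g|<\de$. Since $|C|=0$ and the closure adds only finitely many points to $\gr g$, the compact set $C+\overline{\gr g}$ also has area less than $\de$. We may therefore take $\rho_k'=\nu_k*\kappa$, where $\kappa$ is a density supported in a sufficiently small disk about the origin.
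\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unions}(b)]
We construct numbers $a_k\ge\eta_k>0$, step functions $g_k$, and densities $\rho_{k,l}$ for $l\ge k\ge1$. Write $n_k$ for the number of values of $g_k$, and put
\[
\e_k=2^{-k-3}a_k,\qquad R_k=[k,k+a_k/\eta_k]\times[0,\eta_k].
\]
Once $a_k$ and $\eta_k$ are known, we let $\rho_{k,k}$ be any density supported in $R_k$ and bounded by $2/a_k$. Begin with $a_1=16$ and $\eta_1=1$, so that $\e_1=1$. For $l=1,2,\dots$, do the following.
\begin{enumerate}[label=(\roman*)]
\item Put $a_{l+1}=2^{-l-1}/\max(1,n_1,\dots,n_{l-1})$ and $\de_l=2^{-l-3}\e_{l+1}$.
\item Apply Lemma \ref{lem:replace} to $\rho_{1,l},\dots,\rho_{l,l}$ and $\de_l$. This gives $\rho_{1,l+1},\dots,\rho_{l,l+1}$ and $g_l$.
\item Choose $\eta_{l+1}\le a_{l+1}$ so small that each difference $\sigma_{k,l}=\rho_{k,l+1}-\rho_{k,l}$, $k\le l$, changes by at most $\de_l$ in $L^1$ under translations of size at most $\eta_{l+1}$.
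\end{enumerate}
Let $B_k=\bigcap_{l\ge k}\supp\rho_{k,l}$. By (ii), this is a compact null subset of $R_k$. Let $A$ be the union of the $B_k$ with $k$ odd, and let $B$ be the union of those with $k$ even. Both unions are locally finite, hence closed.

\textbf{Each set has $(K^t)$.} If $k\ge l+2$, then $|R_k+\gr g_l|\le2n_la_k\le2^{1-k}$. Together with (ii), this gives
\[
\Bigl|\Bigl(\bigcup_{k\ne l+1}B_k\Bigr)+\gr g_l\Bigr|\le\de_l+2^{-l}\le2^{1-l}.
\]
Let $l\to\infty$ through odd values for $A$, and through even values for $B$.

\textbf{The union does not.} Let $g$ be any step function. Call the sets $g^{-1}([i\eta_l,(i+1)\eta_l))$, $i\in\Z$, the \emph{$l$-classes}, and call an $l$-class \emph{light} if its measure is at most $\e_l$. Every $1$-class is light. Since $\e_l\to0$, for all but finitely many $x$ there is a last index $k(x)$ at which the class of $x$ is light. For some $k$, the set $X=\{x:k(x)=k\}$ has $|X|\ge2^{-k}$. Let $\lambda$ be the image of Lebesgue measure on $X$ under $x\mapsto(x,g(x))$.

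The $k$-classes meeting $X$ are light. So $\lambda$ gives mass at most $2\e_k$ to each horizontal strip of height $\eta_k$, and
\begin{equation}\label{eq:sup}
\rho_{k,k}*\lambda\le4\e_k/a_k=2^{-k-1}.
\end{equation}

If $l\ge k$, then the $(l+1)$-classes meeting $X$ are not light, so there are at most $1/\e_{l+1}$ of them. Let $\lambda'$ be the part of $\lambda$ over one of these classes. Moving its mass onto a single horizontal line displaces each point by at most $\eta_{l+1}$. By (ii) and (iii), $\|\sigma_{k,l}*\lambda'\|_1\le2\de_l$. Hence $\|\sigma_{k,l}*\lambda\|_1\le2\de_l/\e_{l+1}=2^{-l-2}$. Summing, we get
\begin{equation}\label{eq:L1}
\|(\rho_{k,l}-\rho_{k,k})*\lambda\|_1\le2^{-k-1}\quad\text{for all }l\ge k.
\end{equation}

The function $\rho_{k,l}*\lambda$ has integral $|X|\ge2^{-k}$ and is supported in the compact set $F_l=\supp\rho_{k,l}+\overline{\gr g}$. By \eqref{eq:L1} and \eqref{eq:sup},
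\[
2^{-k-1}\le\int_{F_l}\rho_{k,k}*\lambda\le2^{-k-1}|F_l|.
\]
So $|F_l|\ge1$. The sets $F_l$ decrease to $B_k+\overline{\gr g}$, and $B_k$ is null. Therefore
\[
|(A\cup B)+\gr g|\ge|B_k+\gr g|\ge1.\qedhere
\]
\end{proof}

\end{document}
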